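\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\rr}{rr}
\newcommand{\Ri}{\mathrm{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cMm}{\overline{\mathcal{M}}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cJj}{\overline{\mathcal{J}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\sO}{\mathscr{O}}
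\newcommand{\aj}{\boldsymbol{a}}
\newcommand{\ut}{\underline{\tau}}

\begin{document}

\title[A short proof of Dudin's formula]{The zero section of the compactified universal jacobian: a short proof of Dudin's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10, 14H40, 14C17}

\begin{abstract}
We give a short proof of Dudin's formulas for the class of the zero section of the compactified universal jacobian $\cJj_{g,n}$ and for its pullback along Abel-Jacobi maps. The zero section is the zero scheme of a section of a vector bundle of rank $g$. This is checked directly on the functor of points, so the proof needs neither the theory of determinantal loci nor the computation of a multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The double ramification cycle}
Fix an integer $k$ and integers $\ut=(\tau_1,\dots,\tau_n)$ adding up to $k(2g-2)$. The Abel-Jacobi map
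\[
\aj_k:(X,p_1,\dots,p_n)\longmapsto \sO_X\Big(\sum_i\tau_ip_i\Big)\otimes\omega_X^{-k}
\]
is a section of the universal jacobian over $\cM_{g,n}$, and the double ramification cycle is the pullback along $\aj_k$ of the zero section. Eliashberg asked, for $k=0$, how to extend this cycle to stable curves and express it in tautological classes. R.~Hain gave an answer over curves of compact type \cite{Hai13}, and S.~Grushevsky and D.~Zakharov over curves with at most one non-separating node \cite{GZ14}. Pixton's formula on the whole of $\cMm_{g,n}$ was proved in \cite{JPPZ17}.

The approach of B.~Dudin \cite{Dud18} uses the compactified universal jacobian $\cJj_{g,n}$, with its universal curve $\phi$ and universal sheaf $\fL$. His main result has two parts. First, the class of the zero section $\cZ_{g,n}$ is
\begin{equation}
\tag{\ref{eq:Z}}
[\cZ_{g,n}]=\bigg\{\exp\Big(\sum_{s\geq1}(-1)^s(s-1)!\big\{\phi_*\big(\ch(\fL)\Td^\vee(\Omega_\phi)\big)\big\}_s\Big)\bigg\}_g,
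\end{equation}
where $\{\bullet\}_s$ denotes the part of codimension $s$. Second, an explicit line bundle $\cL(\ut,k)$ on the universal curve $\pi:\cMm_{g,n+1}\to\cMm_{g,n}$ extends $\aj_k$ to a map $\bar\aj_k$ defined at all treelike curves and all $(\ut,k)$-balanced curves, and
\begin{equation}
\tag{\ref{eq:DR}}
\bar\aj_k^*[\cZ_{g,n}]=\bigg\{\exp\Big(\sum_{s\geq1}(-1)^s(s-1)!\big\{\pi_*\big(\ch(\cL(\ut,k))\Td^\vee(\Omega_\pi)\big)\big\}_s\Big)\bigg\}_g.
\end{equation}
The pushforwards in \eqref{eq:DR} are expanded in tautological classes in \cite{PRvZ20}.

Behind both formulas is the equality $[\cZ_{g,n}]=c_g(-\phi_!\fL)$. Dudin shows that $\cZ_{g,n}$ is the support of the degeneracy locus of a connecting homomorphism $\nabla$, and applies the Thom-Porteous formula. This leaves a multiplicity to be found. He finds it by restricting to the zero section, using the self-intersection formula, a description of the normal bundle and, tacitly, the non-vanishing of $\lambda_g$. D.~Holmes, J.~Kass and N.~Pagani \cite[Corollary 10]{HKP18} also start from a set-theoretic description and Thom-Porteous. They settle the multiplicity using the Cohen-Macaulay property of determinantal loci and the reducedness of the Brill-Noether scheme $W^0_0$ of a smooth curve. A.~Chiodo and D.~Holmes \cite{CH24} prove more general formulas by twisting with a sufficiently positive divisor and lifting the degeneracy locus to a projective bundle. A version in $K$-theory is obtained in \cite{ACH26} from the Eagon-Northcott complex.

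\subsection{Content of this note}
We prove both parts of Dudin's result. We keep his map $\nabla$, which is the obstruction to extending a vector in the fibre of $\fL$ at a marked point to a global section. If $\nabla$ vanishes over a base $T$, reduced or not, a generator of that fibre extends, and semistability forces the extension to trivialize the sheaf. So the zero \emph{scheme} of $\nabla$ is $\cZ_{g,n}$, and $[\cZ_{g,n}]$ is the top Chern class of a vector bundle. This is section \ref{sec:zero}. The steps that determine the multiplicity in \cite{Dud18} and \cite{HKP18} disappear, and no positive divisor, projective bundle or Thom-Porteous formula is used.

In section \ref{sec:aj} we check that $\cL(\ut,k)$ is quasistable by a degree computation on curves with two components. This replaces the inductive construction of twisters in \cite{Dud18}. In section \ref{sec:pull} we obtain \eqref{eq:DR} by pulling back the vector bundle. We end with a complement, not needed for the main result, which deduces from \eqref{eq:Z} the relation underlying Hain's formula. Dudin's computations of pullbacks of theta divisors are independent of his main result and are not revisited.

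Several ingredients are borrowed. The map $\nabla$, the bundle $\cL(\ut,k)$ and the statement of lemma \ref{lem:section} are from \cite{Dud18}. Our proof of that lemma condenses \cite[Lemmas 8 and 9]{HKP18} into one inequality. The reading of a zero scheme as a space of sections occurs, on the projective bundle of \cite{CH24}, in \cite[\S2.1]{MP26}. Section \ref{sec:aj} is a direct proof of a special case of results of Kass and Pagani \cite[\S6.1]{KP19}, and follows their reduction to curves with two components. The simplification comes from applying the functorial reading to Dudin's map, whose source has rank one.

\section{Compactified universal jacobian and standard tools}
\label{sec:setup}

\begin{Conv}
Schemes are of finite type over $\mathbb{C}$ and Chow groups have rational coefficients. We fix $g\geq0$ and $n\geq1$ with $2g-2+n>0$. The marked sections of a family of curves are written $D_1,\dots,D_n$.
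\end{Conv}

Let $(X,p_1,\dots,p_n)$ be a stable marked curve of genus $g$. A subcurve $Y$ is a union of irreducible components, and it is \emph{proper} if $\emptyset\neq Y\neq X$. We write $Y^c$ for the union of the other components and $\kappa_Y=|Y\cap Y^c|$. If $L$ is a torsion-free sheaf of rank $1$ on $X$, we let $L_Y$ be $L|_Y$ modulo torsion and put $\deg_YL=\chi(L_Y)-\chi(\sO_Y)$.

\begin{defn}
A torsion-free sheaf $L$ of rank $1$ and degree $0$ is \emph{semistable} if
\begin{equation}
\label{eq:stab}
\deg_YL+\frac{\kappa_Y}{2}\geq0
\end{equation}
for every proper subcurve $Y$. It is \emph{quasistable} if, in addition, the inequality is strict when $p_1\in Y$.
\end{defn}

This is the condition attached to the polarization $\omega^{-1}\oplus\sO$ and the section $D_1$, as in \cite{Dud18}. Quasistability is open in families \cite{Est01}. The stack $\cJj_{g,n}$ classifies families $f:\cX\to S$ of stable marked curves together with an $S$-flat coherent sheaf $\cL$ having quasistable fibres, where $\cL$ is identified with $\cL\otimes f^*M$ for every line bundle $M$ on $S$.

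\begin{thm}[\cite{Est01,Mel19}]
\label{thm:melo}
The stack $\cJj_{g,n}$ is a smooth irreducible Deligne-Mumford stack of dimension $4g-3+n$, proper and representable over $\cMm_{g,n}$.
\end{thm}

The universal curve $\phi:\cJj_{g,n\mid1}\to\cJj_{g,n}$ is the base change of $\pi$. Since $n\geq1$ it carries a universal sheaf $\fL$, unique up to a line bundle from the base; any choice will do. The trivial bundle is quasistable, so it defines a section of $\cJj_{g,n}\to\cMm_{g,n}$. By theorem \ref{thm:melo} this section is a closed immersion of codimension $g$. We call its image $\cZ_{g,n}$. The map $S\to\cJj_{g,n}$ given by $(f,\cL)$ factors through $\cZ_{g,n}$ exactly when $\cL\simeq f^*M$ for a line bundle $M$ on $S$.

We use three general facts. Our stacks are representable over $\cMm_{g,n}$, hence are quotient stacks, and intersection theory on them is that of \cite{EG98}.
\begin{itemize}
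\item[(A)] \emph{Flatness and base change.} Let $f:\cX\to S$ be a family of nodal curves and $F$ an $S$-flat coherent sheaf. Then $F$ is invertible near any point where its restriction to the fibre is invertible. If $h^0(F_s)=0$ for all $s$, then $f_*F=0$, and $\Ri^1f_*F$ is locally free of rank $-\chi(F_s)$ and commutes with every base change \cite[\S5]{Mum70}.
\item[(B)] \emph{Top Chern class.} If a section of a rank $g$ vector bundle $V$ on a smooth stack has a zero scheme $Z$ of pure codimension $g$, then $[Z]=c_g(V)$ \cite[Proposition 14.1]{Ful98}.
\item[(C)] \emph{Grothendieck-Riemann-Roch.} Let $f$ be $\phi$, or the restriction of $\pi$ over an open substack. For a coherent sheaf $F$ put $f_!F=[f_*F]-[\Ri^1f_*F]$. Then
\[
\ch(f_!F)=f_*\big(\ch(F)\Td^\vee(\Omega_f)\big),
\]
where $\Td^\vee(\Omega_f)$ is the Todd class of the virtual relative tangent bundle \cite[Theorem 18.3]{Ful98}, \cite[Theorem 3.1]{EG00}.
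\end{itemize}

\begin{rem}
The symbol $\ch(\fL)$ in \eqref{eq:Z} needs a definition, because $\fL$ need not be locally free and $\cJj_{g,n\mid1}$ is in general only a local complete intersection. Let $T$ be its virtual tangent bundle and $\rr$ the Riemann-Roch transformation of the references in (C). We take $\ch(F)=\Td(T)^{-1}\cap\rr(F)$, which is the usual Chern character when $F$ is locally free. As $\Td(T)=\Td^\vee(\Omega_\phi)\,\phi^*\Td(T_{\cJj_{g,n}})$, statement (C) is then the covariance $\phi_*\rr=\rr\phi_!$.
\end{rem}

\section{The zero cycle as a top Chern class}
\label{sec:zero}

Stability enters this section only through the following lemma.

\begin{lem}
\label{lem:section}
If $L$ is semistable, every non-zero section $s:\sO_X\to L$ is an isomorphism.
\end{lem}

\begin{proof}
Let $Y$ be the union of the components on which $s$ is generically non-zero. As $L$ is torsion-free, $Y$ is not empty and the image of $s$ is isomorphic to $\sO_Y$. Suppose that $W=Y^c$ is not empty. The section $s$ maps to zero in $L_W$. The surjection $L/s(\sO_X)\to L_W$ is an isomorphism at every generic point of $X$, so its kernel has finite length. Therefore
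\[
\chi(\sO_X)=\chi(L)\geq\chi(\sO_Y)+\chi(\sO_W)+\deg_WL=\chi(\sO_X)+\kappa_W+\deg_WL .
\]
This gives $\deg_WL\leq-\kappa_W$, which contradicts \eqref{eq:stab} because $\kappa_W>0$. Hence $Y=X$. Then $s$ is injective, and its cokernel has length $\chi(L)-\chi(\sO_X)=0$.
\end{proof}

Let $(f:\cX\to S,\cL)$ be a family of quasistable sheaves. By (A) the sheaf $\cL$ is invertible near $D_1$. We set
\[
N=f_*(\cL|_{D_1}),\qquad E=\Ri^1f_*\cL(-D_1),\qquad V_{\cL}=E\otimes N^{-1}.
\]
The sheaf $N$ is a line bundle. By the lemma, a non-zero section of a fibre $L$ of $\cL$ cannot vanish at $p_1$. Thus $h^0(L(-p_1))=0$, while $\chi(L(-p_1))=-g$. By (A), $E$ is a vector bundle of rank $g$, and pushing forward $0\to\cL(-D_1)\to\cL\to\cL|_{D_1}\to0$ gives
\begin{equation}
\label{eq:les}
0\longrightarrow f_*\cL\overset{\rho}{\longrightarrow}N\overset{\nabla}{\longrightarrow}E\longrightarrow\Ri^1f_*\cL\longrightarrow0 .
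\end{equation}
We view $\nabla$ as a section of $V_\cL$. The formation of $N$, $E$ and $\nabla$ commutes with every base change, and the pair $(V_\cL,\nabla)$ does not change when $\cL$ is replaced by $\cL\otimes f^*M$.

By \eqref{eq:les} we have $[E]-[N]=-f_!\cL$, and so
\[
c_g(V_\cL)=\sum_{i=0}^g c_{g-i}(E)\big(-c_1(N)\big)^i=\big\{c(E)/c(N)\big\}_g=c_g(-f_!\cL).
\]
Newton's identities turn this into
\begin{equation}
\label{eq:newton}
c_g(V_\cL)=\bigg\{\exp\Big(\sum_{s\geq1}(-1)^s(s-1)!\,\ch_s(f_!\cL)\Big)\bigg\}_g .
\end{equation}

\begin{thm}
\label{thm:Z}
The zero scheme of the section $\nabla$ of $V_\fL$ is $\cZ_{g,n}$. Consequently $[\cZ_{g,n}]=c_g(V_\fL)$, that is,
\begin{equation}
\label{eq:Z}
[\cZ_{g,n}]=\bigg\{\exp\Big(\sum_{s\geq1}(-1)^s(s-1)!\big\{\phi_*\big(\ch(\fL)\Td^\vee(\Omega_\phi)\big)\big\}_s\Big)\bigg\}_g .
\end{equation}
\end{thm}

\begin{proof}
Let $S$ be any scheme and let $S\to\cJj_{g,n}$ be given by $(f,\cL)$. By \eqref{eq:les}, the pullback of $\nabla$ to $S$ vanishes if and only if $\rho$ is an isomorphism. We must show that this happens if and only if $\cL$ is the pullback of a line bundle on $S$.

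If $\cL\simeq f^*M$, then $\rho$ is an isomorphism because $f_*\sO_\cX=\sO_S$. Conversely, suppose that $\rho$ is an isomorphism. Its inverse is adjoint to a map $u:f^*N\to\cL$ which restricts to the identity along $D_1$. So $u$ is non-zero on every fibre, and by lemma \ref{lem:section} it is an isomorphism on every fibre. By (A) the sheaf $\cL$ is then invertible, and $u$ is a nowhere vanishing map of line bundles. Hence $\cL\simeq f^*N$.

The two closed substacks have the same $S$-points for all $S$, so they are equal. As $\cZ_{g,n}$ has codimension $g$, (B) gives $[\cZ_{g,n}]=c_g(V_\fL)$. Formula \eqref{eq:Z} follows from \eqref{eq:newton} and (C).
\end{proof}

\section{Extending Abel-Jacobi maps}
\label{sec:aj}

\subsection{Balanced curves and treelike curves}
Put $\cL_0=\sO(\sum_i\tau_iD_i)\otimes\omega_\pi^{-k}$. A stable marked curve $X$ is \emph{$(\ut,k)$-balanced} if $\cL_0|_X$ is quasistable. Explicitly, this asks that every proper subcurve $Y$ satisfy
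\begin{equation}
\label{eq:bal}
\sum_{p_i\in Y}\tau_i\geq k\deg(\omega_X|_Y)-\frac{\kappa_Y}{2},\qquad\text{strictly if }p_1\in Y .
\end{equation}
The curve is \emph{treelike} if every node lying on two distinct components is separating. Dudin's locus $\cMm_{g,n}^{k,\ut}$ consists of the curves which are balanced or treelike.

\begin{defn}
A proper subcurve $Y$ is \emph{biconnected} if $Y$ and $Y^c$ are both connected. We let $\cU\subset\cMm_{g,n}$ be the locus of curves on which \eqref{eq:bal} holds for every biconnected $Y$ with $\kappa_Y\geq2$.
\end{defn}

A treelike curve has no such subcurve, so $\cMm_{g,n}^{k,\ut}\subset\cU$. We recall the standard reason for considering biconnected subcurves.

\begin{lem}
\label{lem:bicon}
Quasistability of a line bundle $L$ of degree $0$ can be tested on biconnected subcurves.
\end{lem}

\begin{proof}
The quantity $b(Y)=\deg_YL+\kappa_Y/2$ is additive over the connected components of $Y$, so it is enough to test connected $Y$. Let $W_1,\dots,W_r$ be the connected components of $Y^c$. Each $W_j^c$ is biconnected and contains $Y$. Since $L$ has degree $0$, we have $b(Y)=\sum_jb(W_j^c)$, and the claim follows.
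\end{proof}

\subsection{The extension}
Let $\delta_{h,A}=\delta_{g-h,A^c}$ be the boundary divisor of curves having a separating node with one side of genus $h$ and marked by $A$. Choose one of the two names $(h,A)$ for each such divisor of $\cMm_{g,n}$, and call $I$ the set of chosen pairs. In the universal curve, $\delta_{h,A\cup\{n+1\}}$ lies over $\delta_{h,A}$ and is swept out by the sides of type $(h,A)$. The degree of $\cL_0$ on such a side is
\[
d_{h,A}=k(1-2h)+\sum_{i\in A}\tau_i .
\]
Dudin's line bundle is
\begin{equation}
\label{eq:L}
\cL(\ut,k)=\cL_0\otimes\sO\Big(\sum_{(h,A)\in I}d_{h,A}\,\delta_{h,A\cup\{n+1\}}\Big).
\end{equation}
It agrees with $\cL_0$ over $\cM_{g,n}$, so it has degree $0$ on all fibres.

\begin{prop}
\label{prop:aj}
The bundle $\cL(\ut,k)$ is quasistable on $X$ if and only if $X$ belongs to $\cU$. Hence $\cU$ is open, and $\cL(\ut,k)$ defines a map $\bar\aj_k:\cU\to\cJj_{g,n}$ extending $\aj_k$.
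\end{prop}

\begin{proof}
By lemma \ref{lem:bicon} it suffices to prove that, for biconnected $Y\subset X$,
\begin{equation}
\label{eq:deg}
\deg_Y\cL(\ut,k)=
\begin{cases}
\deg_Y\cL_0&\text{if }\kappa_Y\geq2,\\
0&\text{if }\kappa_Y=1.
\end{cases}
\end{equation}
Regard $Y$ and $Y^c$ as curves pointed by their markings and by $Y\cap Y^c$. Deform both to smooth pointed curves and glue the two families. The degrees in \eqref{eq:deg} stay constant, so we may assume that $Y$ and $Y^c$ are smooth.

If $\kappa_Y\geq2$, then $X$ has no separating node and meets none of the divisors $\delta_{h,A\cup\{n+1\}}$ in \eqref{eq:L}. If $\kappa_Y=1$, it meets exactly one of them. As the total degree is $0$, we may exchange $Y$ and $Y^c$ and assume that $Y$ is of type $(h,A)\in I$. Near the node the universal curve has equation $xy=t$, where $t$ is a local equation of $\delta_{h,A}$, and $\delta_{h,A\cup\{n+1\}}$ is $\{x=0\}$. This divisor meets $Y^c$ only at the node, where $x$ is a coordinate on $Y^c$. So it has degree $1$ on $Y^c$, and therefore degree $-1$ on $Y$. We get $\deg_Y\cL(\ut,k)=d_{h,A}-d_{h,A}=0$.
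\end{proof}

\begin{rem}
In the arXiv text of \cite{Dud18} the sum in \eqref{eq:L} runs over $0\leq h\leq\lfloor g/2\rfloor$ and $2\leq|A|+h\leq g+n-2$. This has to be read as one term for each divisor, as above. Taken literally, that range skips $\delta_{1,\emptyset}$ and, for even $g$, counts twice the divisors with $h=g/2$. The degree on the corresponding side would be $-k$, respectively $-d_{h,A}$, and the bundle would in general not be quasistable.
\end{rem}

\section{Pulling back along Abel-Jacobi maps}
\label{sec:pull}

\subsection{The pullback of the zero section}

\begin{thm}
Over $\cU$, and in particular over $\cMm_{g,n}^{k,\ut}$, we have
\begin{equation}
\label{eq:DR}
\bar\aj_k^*[\cZ_{g,n}]=\bigg\{\exp\Big(\sum_{s\geq1}(-1)^s(s-1)!\big\{\pi_*\big(\ch(\cL(\ut,k))\Td^\vee(\Omega_\pi)\big)\big\}_s\Big)\bigg\}_g .
\end{equation}
\end{thm}

\begin{proof}
By proposition \ref{prop:aj}, the pullback of $\fL$ along $\bar\aj_k$ is $\cL(\ut,k)$ up to a line bundle from the base. Hence $\bar\aj_k^*V_\fL\simeq V_{\cL(\ut,k)}$, and theorem \ref{thm:Z} gives $\bar\aj_k^*[\cZ_{g,n}]=c_g(V_{\cL(\ut,k)})$. Now apply \eqref{eq:newton} and (C) to $\pi$.
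\end{proof}

This completes the proof of Dudin's result.

\subsection{Curves of compact type}
Let $\cJ^{ct}\subset\cJj_{g,n}$ be the open substack of line bundles of multidegree zero on curves of compact type. It is an abelian scheme over $\cM_{g,n}^{ct}$. Put $\Theta=-\frac12\phi_*\big(c_1(\fL)^2\big)$ on $\cJ^{ct}$; this is the expression given in \cite{Dud18} for the symmetric theta class trivialized along the zero section. Hain's formula is the pullback of the known relation below. Dudin notes that he has no direct way of recovering Hain's formula from his own. One is provided by weights for multiplication by $m$, in the manner of \cite{Bea86,DM91}.

\begin{cor}
On $\cJ^{ct}$ we have $[\cZ_{g,n}]=\Theta^g/g!$.
\end{cor}

\begin{proof}
Twisting $\fL$ by a line bundle from the base does not change $\Theta$, since $\fL$ has relative degree $0$. So we may take $\fL$ trivial along $D_1$. Multiplication $[m]$ by $m\geq1$ then pulls $\fL$ back to $\fL^{\otimes m}$, and it preserves $\Omega_\phi$. Say that a class has weight $a$ if each $[m]^*$ multiplies it by $m^a$.

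The $s$-th term of the sum in \eqref{eq:Z} is a combination of the classes
\[
\phi_*\big(c_1(\fL)^a\,\{\Td^\vee(\Omega_\phi)\}_{s+1-a}\big),\qquad 0\leq a\leq s+1,
\]
and such a class has weight $a$. We have $a<2s$ except when $(s,a)=(1,2)$, and this exception contributes $\Theta$. Thus $[\cZ_{g,n}]=z_0+\dots+z_{2g}$, where $z_a$ has weight $a$ and $z_{2g}=\Theta^g/g!$.

The map $[m]$ is finite and flat of degree $m^{2g}$, so $[m]_*z_a=m^{2g-a}z_a$. It also restricts to the identity on the zero section, so $[m]_*[\cZ_{g,n}]=[\cZ_{g,n}]$. The polynomial $\sum_am^{2g-a}z_a$ is therefore constant in $m$, and $z_a=0$ for $a<2g$.
\end{proof}

\end{document}
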